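\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,longtable}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sy}{\mathbf{S}}
\newcommand{\SD}{\mathbf{SD}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\B}[1]{\textbf{#1}}

\begin{document}
\title{Compact Riemann surfaces with $3g$ or $3g+3$ symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compact Riemann surfaces, group actions, automorphisms}
\subjclass[2020]{30F10, 14H37, 30F35}

\begin{abstract}
Reyes-Carocca and Speziali classified the compact Riemann surfaces of genus $g$ with a group of automorphisms of order $3g$ or $3g+3$ when this order is odd. We remove the parity hypothesis. We give equations for all such surfaces outside $21$ genera for the order $3g$ (the largest is $728$) and $27$ genera for the order $3g+3$ (the largest is $4591$). Each of these genera is a true exception, and we determine the additional signatures that occur in it. We deduce that exactly one surface of genus $g$ has a group of order $3g+3$ if and only if either $g\not\equiv2 \bmod 3$ and $g\not\equiv 3\bmod 4$, or $g\in\{167,815\}$. This proves a conjecture of the same authors.
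\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Hurwitz, a compact Riemann surface of genus $g\geqslant2$ has at most $84(g-1)$ automorphisms. Kulkarni \cite{K2} studied the linear functions $ag+b$ that occur as the order of a group of automorphisms for infinitely many $g$. For each such function one would like to know the corresponding surfaces, and especially the genera in which there is only one.

For the orders $4g+2$ and $8g+8$, attached to the curves of Wiman and of Accola--Maclachlan \cite{Ac,Ml}, this question was treated for large $g$ in \cite{K1}. Bujalance, Costa and Izquierdo \cite{BCI} treated the order $4g$, where the exceptional genera are at most $30$. More recently, Dionigi, Giulietti and Timpanella \cite{DGT} studied groups of order greater than $4g+4$ with a cyclic subgroup of index two.

The orders $3g$ and $3g+3$ come from Nakagawa's work \cite{N} on large cyclic groups. They are attained by the curves
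$$A_g:\ w^3=t^{e}(t^g-1)\qquad\mbox{and}\qquad B_g:\ w^3=t^{g+1}-1\quad(g\not\equiv2\bmod3),$$
where $e=2$ if $g\equiv2\bmod 3$ and $e=1$ otherwise. Reyes-Carocca and Speziali \cite[Theorem 3.1]{RS} allowed arbitrary groups of odd order. They proved that $A_g$ is the only surface with a group of order $3g$ when $g\neq21$ is odd, and that $B_g$ is the only possible surface with a group of order $3g+3$ when $g$ is even. For groups of even order they handled the genera $g=2p$ (order $3g$) and $g=4p-1$ with $p\equiv3\bmod4$ (order $3g+3$), where $p$ is a large enough prime. In their closing remark they conjectured that uniqueness for the order $3g+3$ persists when $g\equiv1\bmod4$.

Here we consider every genus, and obtain the following.

\smallskip
{\bf a.} For $g$ outside an explicit set of $21$ integers, the surfaces with a group of order $3g$ are $A_g$, the members of at most two trigonal families, and at most one further curve.

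\smallskip
{\bf b.} For $g$ outside an explicit set of $27$ integers, finitely many surfaces have a group of order $3g+3$. We give their equations and their exact number.

\smallskip
{\bf c.} Neither set can be reduced. We determine exactly which further signatures occur in these genera, and construct an action for each one. We do not enumerate all the surfaces with these sporadic signatures.

\smallskip
{\bf d.} For every $g\geqslant2$ we decide whether the number of surfaces with a group of order $3g+3$ is zero, one, finite or infinite. The conjecture of \cite{RS} follows. Uniqueness also holds in two isolated genera, $167$ and $815$, where the group is not cyclic.

\smallskip
We start from the familiar observation that the Riemann--Hurwitz formula forces most Sylow subgroups to be cyclic; compare \cite{K1,CPS}. Actions of low genus are covered by the computer lists \cite{Br,Co}. Our proofs use neither these lists nor machine computation.

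\section{Preliminaries}

Let $G$ be a group of order $N$ acting on a compact Riemann surface $X$ of genus $g\geqslant2$ with signature $(\gamma;m_1,\dots,m_s)$, so that
$$2g-2=N\big(2\gamma-2+\textstyle\sum_i(1-1/m_i)\big).$$
We omit $\gamma$ when it is zero. In that case the action is given by a \emph{tuple of type} $(m_1,\dots,m_s)$, that is, by generators $x_1,\dots,x_s$ of $G$ of these orders with product $1$. Conversely, every tuple of hyperbolic type gives a family of surfaces of dimension $s-3$. The periods $m_i$ may be reordered freely. Triples are written $(x,y,z)$, and a triple up to automorphisms of $G$ determines $X$.

By Singerman's list \cite{S}, the signatures $(a,b,m)$ with $4\leqslant a<b<m$ are \emph{maximal}. So are those with four periods that are not of the form $(a,a,b,b)$. This means that $G=\Aut(X)$ for the general member of the family. For a maximal triangular signature, inequivalent triples give non-isomorphic surfaces.

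A cyclic cover $w^n=\prod(t-a_j)^{e_j}$ of the sphere has \emph{exponent} $e_j \bmod n$ at $a_j$ and $-\sum e_j$ at $\infty$. A M\"obius transformation lifts to the cover exactly when it multiplies all exponents by one unit modulo $n$. This unit describes the action of the lift on the deck group. An automorphism of $X$ of order $3$ with $g+2$ fixed points has quotient of genus zero.

We write $\Z_n$, $\Q_n$, $\SD_n$ for the cyclic, quaternion and semidihedral groups of order $n$, and $\D_n$ for the dihedral group of order $2n$. We use standard finite group theory as in \cite{Hu}. In particular, a $2$-group with a cyclic subgroup of index two is abelian, modular, dihedral, semidihedral or quaternion, and it has an automorphism of order $3$ only if it is $\Z_2^2$ or $\Q_8$.

Throughout, $N=3g$ and $c=2$, or $N=3g+3$ and $c=4$. Thus $2g-2=\frac23N-c$. We put $d_i=N/m_i$. For $\gamma=0$ the Riemann--Hurwitz formula reads
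\begin{equation}\label{rh}
d_1+\dots+d_s=(s-3)N+N/3+c.
\end{equation}

\section{Statement of the results}

The exceptional genera form the sets
\begin{align*}
\mathcal E_1=\{&4,8,10,12,16,20,21,24,40,56,80,96,112,140,168,176,192,224,336,408,728\},\\
\mathcal E_2=\{&3,7,15,19,31,39,47,55,63,79,111,159,167,191,223,279,351,383,\\
&439,447,559,671,815,1231,1455,2239,4591\}.
\end{align*}

\begin{theorem}\label{t1}
Let $g\geqslant2$, $g\notin\mathcal E_1$, and put $k=g/2$. A compact Riemann surface of genus $g$ has a group of automorphisms of order $3g$ if and only if it is isomorphic to one of the following curves, where $\eta\in\mathbb C-\{0,1\}$.
\begin{enumerate}
\item $A_g$.
\item $w^3=t(t^k-1)(t^k-\eta)^2$, for $g$ even.
\item $w^3=t^g(t^k-1)(t^k-\eta)$, for $g\equiv\pm2\bmod6$.
\item $w_1^3=t^2-1$, $\ w_2^k=t^{k/2}(t-1)/(t+1)$, for $g\equiv\pm4\bmod12$.
\end{enumerate}
For every $g\in\mathcal E_1$ there is a further surface with a group of order $3g$.
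\end{theorem}

For $k$ prime, (2) and (3) are the families found in \cite{RS}.

\begin{theorem}\label{t2}
Let $g\geqslant2$, $g\notin\mathcal E_2$, and put $k=(g+1)/4$. A compact Riemann surface of genus $g$ has a group of automorphisms of order $3g+3$ if and only if $g\not\equiv2\bmod3$ and it is isomorphic to one of the following curves.
\begin{enumerate}
\item $B_g$.
\item For $k$ an integer and $r$ a residue modulo $k$ with $1+r+r^2+r^3\equiv0$, the curve
$$w_1^3=t^4-1,\qquad w_2^k=(t-1)(t-i)^r(t+1)^{r^2}(t+i)^{r^3}.$$
\item For $4\mid k$ and $\epsilon=0$, or $8\mid k$ and $\epsilon=1$, the two curves
$$w_1^3=\phi(t),\qquad w_2^{k/2}=(t^2-1)(t^2+1)^{-1+\epsilon k/4}(t^4+1)^{k/4},$$
where $\phi(t)=t(t^4-1)$ or $\phi(t)=(t^4-1)/(t^4+1)$.
\end{enumerate}
These curves are pairwise non-isomorphic, and those in {\rm(2)} and {\rm(3)} have exactly $3g+3$ automorphisms. For every $g\in\mathcal E_2$ there is a further surface with a group of order $3g+3$.
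\end{theorem}

We call an action \emph{standard} if $G$ has a normal subgroup of order $3$ and the signature has one of the forms
\begin{equation}\label{std}
(3,m_2,m_3),\quad(2,2,3,N/c),\quad(6,6,N/c),\quad(4,12,N/c).
\end{equation}
Otherwise we call it \emph{sporadic}.

\begin{theorem}\label{t3}
A sporadic action of a group of order $3g$ or $3g+3$ with a given genus $g\geqslant2$ and a given signature exists if and only if this genus and signature appear in the corresponding columns of Table~\ref{spor}.
\end{theorem}

The \emph{seeds} in the table are the groups from which the actions are built in \S\ref{exist}, where their notation is explained.

{\small
\begin{longtable}{|l||r|l||r|l|}
\caption{The sporadic actions.}\label{spor}\\
\hline &\multicolumn{2}{c||}{$N=3g$}&\multicolumn{2}{c|}{$N=3g+3$}\\
signature&$g$&seed&$g$&seed\\\hline\endfirsthead
\hline &\multicolumn{2}{c||}{$N=3g$}&\multicolumn{2}{c|}{$N=3g+3$}\\
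signature&$g$&seed&$g$&seed\\\hline\endhead
\hline\endfoot
(1;\,2)&4&$\A_4$&7&$\A_4^+$\\
(2,2,2,2,2)&4&$\D_6$&7&$\D_{12}$\\
(2,2,2,6)&&&3&$\D_6$\\
(2,2,3,3)&&&3&$\A_4$\\
(2,2,3,6)&&&7&$\A_4^+$\\
(2,2,3,12)&&&15&$L_3\circ\Z_4$\\
(2,2,4,4)&&&7&$\Sy_4$\\
(2,2,4,6)&8&$\D_{12}$&15&$\Sy_4^+$\\
(2,2,4,8)&&&31&$\D_8\times\D_3$\\
(2,2,4,9)&24&$\D_{36}$&47&$\Sy_4^+$\\
(2,2,4,10)&&&79&$\D_{20}\times\D_3$\\
(2,2,5,5)&&&19&$\A_5$\\
(2,2,5,6)&20&$\D_{30}$&39&$\A_5^+$\\
(2,3,3,3)&4&$\A_4$&7&$L_3$\\
(2,3,3,4)&8&$\Sy_4$&15&$L_3\circ\Z_4$\\
(2,3,3,5)&20&$\A_5$&39&$L_5$\\\hline
(2,12,12)&&&3&$\Z_{12}$\\
(4,4,6)&&&3&$\Z_4$\\
(4,8,24)&&&15&$\Z_8^+$\\
(4,9,36)&12&$\Z_{36}$&&\\
(4,10,60)&&&39&$\Z_4^+$\\
(4,12,12)&&&15&$L_3\circ\Z_4$\\
(4,14,42)&56&$\D_4$&111&$\Sy_4^+$\\
(4,14,60)&&&279&$\Z_4^+$\\
(4,14,63)&168&$\Sy_4$&&\\
(4,14,70)&&&559&$\Sy_5^+$\\
(4,14,72)&336&$\SD_{16}$&671&$M_8$\\
(4,14,77)&&&1231&$\PSL_2(7)^+$\\
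(4,14,78)&728&$\D_4$&1455&$\Sy_4^+$\\
(4,14,80)&&&2239&$\hat L_7^+$\\
(4,14,82)&&&4591&$\PSL_2(7)^+$\\
(4,15,20)&20&$\Z_4$&39&$\Sy_4$\\
(4,15,30)&40&$L_3$&79&$L_3^+$\\
(4,15,40)&80&$\hat L_3$&159&$E_{96}$\\
(4,16,24)&&&63&$K_{16,3}$\\
(4,16,36)&96&$\Q_{32}$&191&$K_{16,-1}$\\
(4,16,42)&224&$\SD_{32}$&447&$M_{16}$\\
(4,18,18)&24&$\D_4$&47&$L_3^+$\\
(4,18,28)&&&167&$\Z_4^+$\\
(4,18,32)&192&$\SD_{64}$&383&$M_{32}$\\
(4,18,34)&408&$\D_4$&815&$\Sy_4^+$\\
(4,20,20)&&&79&$L_5\circ\Z_4$\\
(4,20,24)&80&$\Q_{16}$&159&$K_{8,-1}$\\
(4,21,21)&56&$L_3$&111&$\Z_4^2\rtimes\Z_3$\\
(4,22,24)&176&$\SD_{16}$&351&$M_8$\\
(5,6,30)&10&$\Z_{30}$&&\\
(5,11,22)&&&439&$L_{11}$\\
(5,12,12)&20&$\Z_4$&&\\
(6,6,6)&&&7&$L_3$\\
(6,7,21)&&&55&$\Z_2^3\rtimes\Z_7$\\
(6,8,8)&8&$\Z_8$&15&$\Z_8^+$\\
(6,8,12)&16&$\SD_{16}$&31&$M_8$\\
(6,8,16)&&&63&$E_{64}$\\
(6,8,20)&80&$\SD_{16}$&159&$M_8$\\
(6,8,22)&176&$\D_8$&351&$\mathrm{GL}_2(3)^+$\\
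(6,9,9)&12&$\A_4$&&\\
(6,10,10)&20&$\D_2$&39&$L_5$\\
(6,10,12)&40&$\D_4$&&\\
(6,10,14)&140&$\D_2$&279&$\A_5^+$\\
(7,8,14)&112&$L_7$&223&$L_7^+$\\
(7,9,9)&21&$\Z_7\rtimes\Z_9$&&\\
(8,8,9)&24&$\Z_8$&47&$\hat L_3$\\
(8,8,10)&&&79&$\hat L_5$\\
\end{longtable}}

Let $\nu(g)$ be the number of isomorphism classes of compact Riemann surfaces of genus $g$ with a group of automorphisms of order $3g+3$.

\begin{theorem}\label{t4} Let $g\geqslant2$.
\begin{enumerate}
\item $\nu(g)=0$ if and only if $g\equiv2\bmod3$ and $g\notin\{47,167,191,383,671,815\}$.
\item $\nu(g)=1$ if and only if either $g\not\equiv2\bmod3$ and $g\not\equiv3\bmod4$, or $g\in\{167,815\}$.
\item $\nu(g)=\infty$ if and only if $g\in\{3,7,15,19,31,39,47,79\}$.
\item Let $g\equiv3$ or $7\bmod12$ and $g\notin\mathcal E_2$, and let $\omega$ be the number of primes $p\equiv1\bmod4$ that divide $g+1$. Then
$$\nu(g)=\begin{cases}1+3^\omega&\mbox{if }16\nmid g+1,\\ 3+2\cdot3^\omega&\mbox{if }g+1\equiv16\bmod32,\\ 5+2\cdot3^\omega&\mbox{if }32\mid g+1.\end{cases}$$
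\end{enumerate}
\end{theorem}

Parts (1) and (2) contain the conjecture of \cite{RS}.

\begin{corollary}
If $g\equiv1\bmod4$, then a surface of genus $g$ has a group of automorphisms of order $3g+3$ if and only if $g\not\equiv2\bmod3$ and the surface is isomorphic to $B_g$.
\end{corollary}

\section{Orientably-regular hypermaps}

An orientably-regular hypermap with automorphism group $G$ is a triple of $G$, taken up to automorphisms of $G$. We identify hypermaps that differ by permuting the roles of hypervertices, hyperedges and hyperfaces.

\begin{theorem}\label{t5}
Let $g\geqslant3$. There is exactly one orientably-regular hypermap of genus $g$ with $3g$ automorphisms if and only if $g\notin\mathcal E_1$ and $g\not\equiv\pm2\bmod6$. There is exactly one with $3g+3$ automorphisms if and only if $\nu(g)=1$.
\end{theorem}

The first statement amends the ``only if'' part of \cite[Theorem 4.1]{RS}, which excludes all even genera. For $g=18$, say, the additional surfaces carry actions with four branch values, and these actions are not hypermaps. The proof is given in \S\ref{last}.

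\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{standard}

We classify the actions with a signature in \eqref{std}. Theorem~\ref{t3} is used only in the conclusion of this section.

\begin{lemma}\label{four}
Let $H$ be a finite group generated by elements of order dividing $12$. Suppose that $\gen z$ has index $4$ in $H$, and let $Z$ be its core. Then $H/Z$ has order $4$; or $H/Z\cong\D_4$ and $z$ maps to a non-central involution; or $H/Z\cong\A_4$, $Z$ is central, $|H'\cap Z|\leqslant2$ and $|H|\in\{12,24,48\}$.
\end{lemma}

\begin{proof}
The quotient $H/Z$ is a transitive subgroup of $\Sy_4$ with cyclic point stabiliser, which gives the three possibilities. Suppose $H/Z\cong\A_4$. The conjugates of $z$ generate $H$ and centralise $Z$, so $Z$ is central. The Schur multiplier of $\A_4$ has order $2$, so $|H'\cap Z|\leqslant2$ and $H'$ is non-cyclic of order $4$ or $8$. The group $H/H'$ is generated by the image of $z$ and has exponent dividing $12$. Hence $|H|$ divides $96$.

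If $|H|=96$, then $|Z|=8$ and every element of the normal Sylow $2$-subgroup $ZH'$ outside $Z^2H'$ has order $8$. The elements of order dividing $12$ then fail to generate $H/Z^2H'\cong\Z_6$.
\end{proof}

\subsection*{Case 1: the signature $(3,m_2,m_3)$}
Here $d_2+d_3=c$. If $d_2=d_3=2$, then $x\in\gen z$ and so $G=\gen z$, which is absurd. Hence we may assume that $d_3=1$, and $G=\gen z$. If $c=4$, then $y$ has order $g+1$, and $G=\gen{x,y}$ forces $3\nmid g+1$.

For both values of $c$ the element $x$ has $g+2$ fixed points. So $X/\gen x$ is a sphere, on which $z$ acts as a rotation of order $N/3$. The branch values are one regular orbit of this rotation, together with both fixed points if $c=2$ and one of them if $c=4$. Thus $X\cong A_g$ or $X\cong B_g$. (When $3\mid g$, the map $t\mapsto1/t$ interchanges the choices $e=1,2$ in the equation of $A_g$.) Conversely, the rotation lifts to these curves.

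\smallskip
In the remaining cases we write $N/c=3k$, and $z$ denotes the last entry of the tuple. It has order $3k$.

\subsection*{Case 2: $c=2$}
The subgroup $\gen z$ has index two, so its subgroup $P$ of order $3$ is normal in $G$.

Suppose first that the signature is $(2,2,3,3k)$ or $(6,6,3k)$. Then $P$ lies in every non-trivial stabiliser of order divisible by $3$, and has $2k+2=g+2$ fixed points. On the sphere $X/P$ the element $z$ is a rotation of order $k$. The branch values are $0$, $\infty$ and two orbits of the rotation, say $t^k=1$ and $t^k=\eta$. The exponent is constant on each of these orbits. The element $x_1$ lies outside $\gen z$ and interchanges $0$ and $\infty$.

If $x_1$ inverts $P$, the signature is $(2,2,3,3k)$, and $x_1$ interchanges the two orbits and negates the exponents. This gives the curves (2) of Theorem~\ref{t1}. If $x_1$ centralises $P$, the exponents at $0$, $\infty$ and the two orbits may be written $e,e,1,e'$, where $2e+k(1+e')\equiv0\bmod3$ and $e,e'\not\equiv0$. Hence $e'\equiv1$ and $e\equiv g\not\equiv0$, which gives the curves (3). Conversely, the rotation and $t\mapsto\eta^{1/k}/t$ lift to all these curves and give a standard action of order $6k$.

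Suppose now that the signature is $(4,12,3k)$. Then $k$ is even, $x^2=z^{3k/2}$ and $xzx^{-1}=z^r$ for some $r$. Since $y\notin\gen z$ centralises $P=\gen{y^4}$, we have $r\equiv1\bmod3$. The element $z^{1+r}=y^{-2}x^{-2}$ has order $3$, so $1+r\equiv\pm k\bmod 3k$. Therefore $3\nmid k$ and $r\equiv-1\bmod k$, and the triple is unique. The map $t\mapsto-t$ lifts to the curve (4), which is a cyclic cover of degree $3k$. The lifted group has signature $(4,12,3k)$, so this curve is $X$.

\subsection*{Case 3: $c=4$}
Let $Z$ be the core of $\gen z$, and apply Lemma~\ref{four}.

Suppose that $G/Z\cong\A_4$, so that $k=|Z|\in\{1,2,4\}$. An element of order $6$ requires $k\geqslant2$, and one of order $12$ requires $k=4$. The signature $(6,6,12)$ is impossible, since then $x^3,y^3\in Z^2$ while $G/G'Z^2\cong\Z_6$. There remain
\begin{equation}\label{five}
(2,2,3,3),\ (2,2,3,6),\ (2,2,3,12),\ (6,6,6),\ (4,12,12).
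\end{equation}
These actions are sporadic, and they appear in Table~\ref{spor}.

Suppose that $G/Z$ is a $2$-group. For the signatures $(2,2,3,3k)$ and $(6,6,3k)$, it is generated by two elements of order at most $2$ whose product is the image of $z^{-1}$. Then $\gen z$ has index at most $2$, a contradiction. So the signature is $(4,12,3k)$.

The Sylow $3$-subgroup $P$ of $G$ lies in $Z$. The element $y^3$ acts on $P$ as $\pm1$ and fixes $y^4\in P$. So $P$ is centralised by $y$ and $z$, and $G=P\times G_0$. As $G=\gen{x,y}$, we get $|P|=3$ and $3\nmid k$. It remains to classify the triples of type $(4,4,k)$ in groups $G_0$ of order $4k$. We again denote such a triple by $(x,y,z)$, and the core of $\gen z$ by $Z$.

If $Z=\gen z$, then $x$ generates $G_0/Z$, and $G_0$ is
$$K_{k,r}=\gen{z,x: z^k=x^4=1,\ xzx^{-1}=z^r}.$$
Here $(zx)^4=z^{1+r+r^2+r^3}$. So the triples correspond bijectively to the residues $r$ in Theorem~\ref{t2}(2); note that these satisfy $r^4\equiv1$.

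If $G_0/Z\cong\D_4$, then one of $x,y$, say $\sigma$, maps to an involution, and the other maps to an element of order $4$. Thus $\sigma^2$ is the involution $\zeta=z^{k/2}$ of $Z=\gen{z^2}$, and $4\mid k$. The element $z\sigma$ has order $4$, so
$$u=z\cdot\sigma z\sigma^{-1}=(z\sigma)^2\zeta$$
is an involution. It centralises $Z$ and is central modulo $Z$. Hence $uzu=z\zeta^\epsilon$ with $\epsilon\in\{0,1\}$. Since $\zeta=(\sigma z\sigma^{-1})^{k/2}=(z^{-1}u)^{k/2}=\zeta^{1+\epsilon k/4}$, the value $\epsilon=1$ requires $8\mid k$.

Under these conditions, $z\mapsto z^{-1}u$, $u\mapsto u\zeta^\epsilon$ is an automorphism of order two of $\gen z\rtimes\gen u$, and it fixes $\zeta$. So for $\kappa\in\{0,1\}$ the group
$$M(k,\epsilon,\kappa)=\gen{z,u,\sigma: z^k=u^2=1,\ uzu=z\zeta^\epsilon,\ \sigma z\sigma^{-1}=z^{-1}u,\ \sigma^2=\zeta^\kappa}$$
has order $4k$, and in it $z\sigma$ has order $4$. We conclude that $G_0=M(k,\epsilon,1)$. Each permitted $\epsilon$ gives exactly two triples, according as $\sigma=x$ or $\sigma=y$.

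We now match the triples with the equations. The curves (2) of Theorem~\ref{t2} are cyclic covers of degree $3k$, to which $t\mapsto it$ lifts. The lifted group has periods $4$, $12$, $3k$ over $t=0$, $t=\infty$, $t^4=1$. Every residue $r$ arises from its action on the deck group.

The curves (3) are cyclic covers of degree $3k/2$, to which $\D_4=\gen{t\mapsto it,\,t\mapsto1/t}$ lifts. The periods over $\{0,\infty\}$, $t^4=-1$, $t^4=1$ are $12,4,3k$ for the first choice of $\phi$, and $4,12,3k$ for the second. The rotation acts on the deck group of $w_2$ by the unit $-1+\epsilon k/4$, as $\sigma$ does on $Z$. So these curves realise the remaining triples.

\subsection*{Conclusion}
The listed curves are exactly the surfaces with a standard action. The genera in Table~\ref{spor} form the sets $\mathcal E_1$ and $\mathcal E_2$, so by Theorem~\ref{t3} the lists are complete in all other genera. The signature $(4,12,3k)$ is maximal for $k\neq1,4$. This gives the assertions of Theorem~\ref{t2} on isomorphisms and automorphisms.

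In each exceptional genus other than $21\in\mathcal E_1$ and $19\in\mathcal E_2$, Table~\ref{spor} contains a maximal signature. It yields a surface whose full automorphism group has order $N$ and acts sporadically, and such a surface is not listed. In genus $19$ there is an infinite family. The additional surface of genus $21$ is given in \cite[\S5]{RS}. \qed

\section{Proof of Theorem \ref{t3}}

\subsection{Sylow subgroups}
In this subsection $\gamma=0$, and $S$ is a Sylow $2$-subgroup of $G$.

\begin{lemma}\label{syl}
All Sylow subgroups of $G$ of odd order are cyclic, and $S$ has a cyclic subgroup of index at most $4$. If $p\geqslant5$, or if $p=3$ and $9\mid N$, then the $p$-part of $N$ divides some period. If $8\mid N$, then some period is even.
\end{lemma}

\begin{proof}
If such a prime $p$ divides $N$, the right side of \eqref{rh} is prime to $p$, and hence so is some $d_i$. Likewise, if $2c\mid N$ then some $d_i$ is not divisible by $2c$.
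\end{proof}

Let $p\mid N$ be an odd prime, let $q$ be the $p$-part of $N$, and suppose that $G$ is $p$-solvable. In $G_p=G/O_{p'}(G)$ the subgroup $O_p(G_p)$ contains its centraliser, so it is the cyclic Sylow $p$-subgroup. Hence
$$G_p\cong\Z_q\rtimes\Z_f,\qquad f\mid p-1,$$
with faithful action. Every element outside $\Z_q$ has order dividing $f$.

\begin{lemma}\label{local}
If $s=3$ and $G$ is $p$-solvable, where $p\mid N$ is odd, then the following holds.
\begin{itemize}
\item[$(C_p)$] Either $q$ divides at least two periods; or $q$ divides one period $m_i$, the other two are prime to $p$, and $G$ has a quotient $\Z_f$ with $1<f\mid p-1$ in which $x_i$ is trivial.
\end{itemize}
In the second case $f$ divides $d_i$ and the other two periods.
\end{lemma}

\begin{proof}
If $f=1$, at least two entries of the triple generate $G_p$. If $f>1$, then some entry maps to a generator of $\Z_q$. For $p\geqslant5$ this follows from Lemma~\ref{syl}, and for $p=3$ it holds because $G_3$ is dihedral. The other two entries then have order $f$ in $G_p$.
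\end{proof}

\begin{lemma}\label{eight}
If $S$ has a quotient $\Z_2^3$ whose non-trivial elements are permuted transitively by $N_G(S)$, then $S\cong\Z_2^3$.
\end{lemma}

\begin{proof}
A cyclic subgroup of index at most $4$ must be the full preimage of a subgroup of order $2$ of the quotient. By transitivity, all seven such preimages are cyclic. If the kernel were non-trivial, $S$ would have a unique involution. It would then be cyclic or quaternion, and could not map onto $\Z_2^3$.
\end{proof}

Let $G$ be solvable. Let $O(G)$ be its largest normal subgroup of odd order, and put $H=G/O(G)$ and $U=O_2(H)$. Then $H/U$ has no non-trivial normal $2$-subgroup and acts faithfully on $U/\Phi(U)$, which has rank at most $3$. So $H/U$ is $1$, $\Z_3$, $\D_3$, $\Z_7$ or $\Z_7\rtimes\Z_3$. In the last two cases Lemma~\ref{eight} shows that $56\mid N$ and that no period is divisible by $4$. This never happens in the cases to which we apply the present paragraph. So we shall always have one of the following.
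\begin{itemize}
\item[(I)] $H\cong S$.
\item[(II)] $H/U$ is $\Z_3$ or $\D_3$, and an element $\tau\in H$ of order $3$ acts non-trivially on $U$.
\end{itemize}

\begin{lemma}\label{32}
Let $U$ be a group of order $16$ or $32$ with an element $h$ of order $8$ and an automorphism $\tau$ of order $3$. Then $|U|=32$ and $|[U,\tau]|\leqslant8$.
\end{lemma}

\begin{proof}
The group $U$ has no cyclic subgroup of index two, so $|U|=32$. It has a $\tau$-invariant central series whose factors either have order $2$, or are $\Z_2^2$ with $\tau$ acting non-trivially.

Suppose that only one factor is $\Z_2^2$, and put $W=[U,\tau]$. As $W=[W,\tau]$, the automorphism $\tau$ has no non-trivial fixed point on $W/W'$. So $|W/W'|=4$, and by Taussky's theorem $W$ has a cyclic subgroup of index two. Therefore $W$ is $\Z_2^2$ or $\Q_8$.

Otherwise the series is $U>U_1>U_2>1$, with exactly one factor of order $2$. The element $h$ shows that $U/U_2$ and $U_1$ both have elements of order $4$. If the factor of order $2$ lay directly above a factor $\Z_2^2$, the resulting section would be abelian, and hence $\Z_2^3$ by coprime action. Thus $|U_2|=2$. The derived group of $U/U_2$ has order at most $2$ and is fixed by $\tau$, so it is trivial. It follows that the fourth-power map is a $\tau$-equivariant homomorphism from $U/U_2$ onto $U_2$. This gives a second factor of order $2$, a contradiction.
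\end{proof}

\subsection{Non-triangular signatures}
If $\gamma>0$ or $s\geqslant5$, the inequality $2g-2<\frac23N$ leaves only $(1;2)$ and $(2,2,2,2,2)$, with $N=6c$. If $s=4$, then $\sum1/m_i=\frac43+\frac cN$. The signatures $(2,2,3,m)$ were treated in \S\ref{standard}. For $(2,2,2,m)$ we get $N/6+d_4=c$. Here $d_4\neq1$, since $G$ is generated by involutions, so $N=12$ and $m=6$. The other solutions are the following.
\begin{center}\small
\begin{tabular}{|c|cccccc|ccc|ccc|}\hline
&\multicolumn{6}{c|}{$(2,2,4,m)$}&\multicolumn{3}{c|}{$(2,2,5,m)$}&\multicolumn{3}{c|}{$(2,3,3,m)$}\\\hline
$m$&4&6&8&9&10&11&5&6&7&3&4&5\\
$N/c$&6&12&24&36&60&132&15&30&105&6&12&30\\\hline
\end{tabular}
\end{center}
We must exclude $(2,2,4,11)$ and $(2,2,5,7)$. For $c=2$ we must also exclude $(2,2,5,5)$ and $(2,2,4,m)$ with $m=4,8,10$.

In these cases $G$ can be non-solvable only if $N=120$ or $420$. For $N=120$ the signature is $(2,2,4,10)$. But $\Sy_5$ has no element of order $10$, $\A_5\times\Z_2$ has none of order $4$, and the only involution of $\mathrm{SL}_2(5)$ is central. For $N=420$ the quotient $\A_5$ would be generated by two involutions.

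So $G$ is solvable. No period is divisible by $3$, so $G_3=\D_3$ and all four entries map to reflections. Hence all periods are even, and all entries lie outside one subgroup of index two. Three cases remain.

If the signature is $(2,2,4,4)$, then $S=\Z_4$. Involutions are squares and lie in that subgroup, a contradiction.

If it is $(2,2,4,8)$, then $|S|=16$, and the complement of a maximal subgroup of $S$ has elements of orders $2$, $4$ and $8$. This does not happen in $\D_8$, $\SD_{16}$ or $\Q_{16}$. So $S$ is abelian or modular, and its elements of order at most $4$ form a proper abelian subgroup. This excludes (I). It also excludes (II), where $U$ would be $\Q_8$.

If it is $(2,2,4,10)$, then $G_5$ is non-cyclic and provides a second subgroup of index two, which contains $x_4$. This excludes (II), where $H$ would be $\Sy_4$. In (I) we have $H=\D_4$ with a tuple of type $(2,2,4,2)$ whose involutions are all non-central. But a product of three reflections is not a rotation.

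\subsection{Triangular signatures}
Let the signature be $(a,b,m)$ with $a\leqslant b\leqslant m$. Put $d=N/m$ and $\delta=\frac13-\frac1a-\frac1b$, so that \eqref{rh} becomes
\begin{equation}\label{del}d=c+\delta N.\end{equation}
If $a=2$, then $N/6+d_2+d_3=c$, which gives $(2,12,12)$ with $N=12$. If $a=3$ or $\delta=0$, the signature is in \eqref{std}, and the sporadic cases are among \eqref{five}. So assume that $a\geqslant4$ and $\delta\neq0$.

Suppose that $\delta<0$. Then $d<c$, so $G$ is solvable, and the numerator of $\delta$ divides $c-d$. This leaves $\delta=-1/v$, where $(a,b;v)$ is one of
\begin{gather*}
(4,4;6),\ (4,6;12),\ (4,8;24),\ (4,9;36),\ (4,10;60),\\ (4,11;132),\ (5,5;15),\ (5,6;30),\ (5,7;105),
\end{gather*}
and $N=(c-d)v$. If $d=1$, then $G$ is cyclic of order $\mathrm{lcm}(a,b)$, which gives $(4,6,12)$, $(4,9,36)$ and $(5,6,30)$ with $c=2$. If $d=2$, then $a$ and $b$ are even, which gives $(4,4,6)$, $(4,6,12)$, $(4,8,24)$ and $(4,10,60)$ with $c=4$. Here $(4,6,12)$ is standard and the others are in Table~\ref{spor}. If $d=3$, then $m=v/3\geqslant b$, and $(C_3)$ fails in every case.

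From now on $\delta=u/v>0$, in lowest terms. By \eqref{del},
$$D:=\frac{4v}{v-um}=\frac{4d}{c}$$
is a positive integer, and $N=Dm$ or $Dm/2$ according as $c=4$ or $2$. Also $\frac1a+\frac2b>\frac13$. Table~\ref{num} lists these pairs $(a,b)$, together with all $m\geqslant b$ for which $v-um$ is a positive divisor of $4v$. In particular, $D\leqslant1104$ and $N\leqslant624\cdot155<10^5$.

{\small
\begin{longtable}{|c|c|p{10.2cm}|}
\caption{Solutions with $\delta>0$.}\label{num}\\
\hline $a,b$&$\delta$&$m$\\\hline\endfirsthead
\hline $a,b$&$\delta$&$m$\\\hline\endhead
\hline\endfoot
4,13&1/156&155, 154, 153, 152, 150, 148, 144, 143, 140, 132, 130, 117, 108, 104, 78, 52\\
4,14&1/84&83, 82, 81, 80, \B{78}, 77, 76, \B{72}, 70, 68, \B{63}, \B{60}, 56, \B{42}, \B{36}, 28\\
4,15&1/60&59, 58, 57, 56, 55, 54, 52, 50, \B{48}, 45, 44, \B{40}, 36, \B{30}, \B{20}\\
4,16&1/48&47, 46, \B{45}, 44, \B{42}, 40, \B{36}, 32, \B{24}, 16\\
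4,17&5/204&40, 36, 34\\
4,18&1/36&35, \B{34}, 33, \B{32}, 30, \B{28}, 27, 24, \B{20}, \B{18}\\
4,19&7/228&32\\
4,20&1/30&29, 28, 27, 26, 25, \B{24}, 22, 20\\
4,21&1/28&27, 26, \B{24}, \B{21}\\
4,22&5/132&26, \B{24}, 22\\
4,23&11/276&25, 24, 23\\
5,8&1/120&119, 118, 117, 116, 115, 114, 112, 110, 108, 105, 104, 100, 96, 90, 88, 80, 72, 60, 40, 24\\
5,9&1/45&44, 43, 42, 41, 40, 39, 36, 35, 33, 30, 27, 25, 15, 9\\
5,10&1/30&29, 28, 27, 26, 25, 24, 22, 20, 18, 15, 10\\
5,11&7/165&23, 22, 15\\
5,12&1/20&19, 18, 16, \B{15}, \B{12}\\
5,13&11/195&15, 13\\
5,14&13/210&16, 15, 14\\
6,7&1/42&41, 40, 39, 38, 36, 35, 34, 30, 28, \B{21}, 18, 14\\
6,8&1/24&23, \B{22}, \B{21}, \B{20}, 18, \B{16}, \B{12}, \B{8}\\
6,9&1/18&17, 16, 15, 14, 12, 10, \B{9}\\
6,10&1/15&\B{14}, 13, \B{12}, 11, \B{10}\\
6,11&5/66&13, \B{12}, 11\\
7,7&1/21&20, 19, 18, 17, 15, 14, 9, 7\\
7,8&11/168&15, 14\\
7,9&5/63&12, \B{9}\\
7,10&19/210&11, 10\\
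8,8&1/12&11, 10, \B{9}, 8\\
8,9&7/72&10, \B{9}\\
\end{longtable}}

\subsection{Solvable groups}
If $G$ is solvable, then $(C_p)$ holds for $p=3$ and for every odd prime dividing $abm$. Thus, for each of these primes, either its highest power in the periods is non-trivial and occurs at least twice, or it divides just one period and the other two have a common factor with $p-1$. The entries of Table~\ref{num} that pass this test are in bold. We exclude those $(a,b,m;N)$ among them that are absent from Table~\ref{spor}.

\smallskip
{\it Odd index.} The cases $(4,14,60;420)$, $(4,14,36;252)$, $(4,18,28;252)$ and $(4,18,20;180)$ have $d$ odd. But Lemma~\ref{local}, for $p=3,3,7,5$ respectively, shows that $d$ is even.

\smallskip
{\it An odd period.} In each case of the following table, (I) is impossible. Indeed, $H$ would be cyclic, and two periods would be divisible by $|S|$. We record what (II) gives.
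\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
signature&$N$&type in $H$&$|H|$\\\hline
(5,12,12)&120&(1,12,12)&24\\
(5,12,15)&120, 240&(1,12,3)&24, 48\\
(6,7,21)&84&(6,1,3)&12\\
(6,11,12)&264, 528&(6,1,12)&24, 48\\
(7,9,9)&126&(1,3,3)&6\\\hline
(6,9,9)&72&(2,3,3)&24\\
(4,14,63)&1008&(4,2,3)&48\\\hline
(4,15,48)&480, 960&(4,3,48)&96, 192\\
(4,21,24)&336, 672&(4,3,24)&48, 96\\\hline
(8,9,9)&144, 288&(8,3,3)&48, 96\\
(6,8,21)&336, 672&(6,8,3)&48, 96\\
(4,16,45)&1440, 2880&(4,16,3)&96, 192\\\hline
\end{tabular}
\end{center}
We keep the names $x,y,z$ for the images in $H$. In the first block $H$ would be cyclic, contrary to (II). In the second it would be a quotient of $\A_4$ or $\Sy_4$ respectively, and it is too large.

In the third block $\gen z$ has index $2$ or $4$. By Lemma~\ref{four}, the quotient by its core is a $2$-group. Then $y\in\gen z$, which is absurd.

In the last block $H/U$ is $\Z_3$, $\Z_3$, $\D_3$ respectively, and $U$ satisfies the hypotheses of Lemma~\ref{32}. So the normal subgroup $[U,\tau]\gen\tau$ has $2$-power index at least $4$, $4$, $8$ respectively. But the types show that a $2$-group quotient of $H$ has order at most $1$, $2$, $4$.

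\smallskip
{\it The cases $(4,16,24;96)$ and $(6,8,16;96)$.} Here $|S|=32$ and $S$ has an element of order $16$, which excludes (II). In (I), $S$ has a triple of type $(4,16,8)$ or $(2,8,16)$. If $S$ is abelian or modular, its elements of order at most $8$ form a proper subgroup. Otherwise its elements of order at least $8$ lie in a proper subgroup. Either way the triple does not generate $S$.

\smallskip
{\it The case $(6,10,12;240)$.} A group of order $16$ has no triple of type $(2,2,4)$. So (II) holds, with type $(6,2,12)$ and $|U|=16$. Take $\tau=z^4$. Then $C_U(\tau)$ has index at least $4$, so $C_H(\tau)=\gen z$. The element $x$ of order $6$ is conjugate into this subgroup, so it is a square in $H$. But $(C_5)$ provides a subgroup of index two that does not contain $x$.

\subsection{Non-solvable groups}\label{nonsolv}
Let $R$ be the solvable radical of $G$, and suppose that $\bar G=G/R\neq1$. The non-abelian simple groups of order less than $10^5$ are groups $\PSL_2(q)$ and
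$$\A_7,\ \A_8,\ \PSL_3(3),\ \PSL_3(4),\ \mathrm{PSU}_3(3),\ \mathrm{PSU}_3(4),\ \mathrm{PSU}_4(2),\ \mathrm M_{11},\ \mathrm M_{12},\ \mathrm{Sz}(8);$$
see \cite{At}. The Sylow $2$-subgroups of $\mathrm{Sz}(8)$ have order $64$ and exponent $4$. Each of the other nine displayed groups has a non-cyclic Sylow subgroup of odd order. So Lemma~\ref{syl} allows only $\PSL_2(8)$ and $\PSL_2(\ell)$, with $\ell\geqslant5$ prime, as composition factors that are non-abelian. All of these have order divisible by $3$, so the socle $T$ of $\bar G$ is simple. As $\Aut(\PSL_2(8))$ has non-cyclic Sylow $3$-subgroups, $\bar G$ is $\PSL_2(8)$, $\PSL_2(\ell)$ or $\mathrm{PGL}_2(\ell)$.

No odd prime $p$ divides both $|T|$ and $|R|$. Otherwise a quotient of $G$ by a subgroup of $R$ would have a normal subgroup of order $p$. The centraliser of that subgroup would have $T$ as a composition factor. It would also have a normal $p$-complement by Burnside's transfer theorem, because its Sylow $p$-subgroups are cyclic and meet its centre. This is impossible.

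We also note that no period is prime to $|T|$, since $\bar G$ is not cyclic, and that $(C_p)$ holds for every odd $p\mid N$ with $p\nmid|T|$.

\smallskip
{\it The case $T=\PSL_2(8)$.} By Lemma~\ref{eight}, $|R|$ is odd. The element orders of $T$ are $1,2,3,7,9$. By Lemma~\ref{syl}, the periods are therefore $2$, $7$ and $9$, each multiplied by an integer prime to $42$. Table~\ref{num} has no such entry.

\smallskip
Now let $T=\PSL_2(\ell)$. A cyclic subgroup of $\bar G$ either has order $\ell$, and index divisible by $(\ell^2-1)/2$, or lies in a torus, which has index $\ell(\ell\pm1)$. The index of the image of $\gen{x_i}$ divides $d_i$.

\smallskip
{\it The case $\ell\geqslant11$.} Suppose that $\ell\nmid b$. Then $\ell\mid m$, and \eqref{del} gives $D\equiv4\bmod\ell$. So $D=j(\ell^2-1)/2$ with $j\equiv-8\bmod\ell$. Since $D\leqslant1104$, either $\ell=11$ and $D\in\{180,840\}$, or $\ell=13$ and $D=420$. These values of $D$ occur only for $(5,9,44)$, $(7,10,11)$ and $(5,14,16)$ respectively. In the first case $3$ would divide $|R|$. In the second, $7$ is prime to $|T|$. In the third, $13\nmid m$.

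So $\ell\mid b$, and $\ell$ is $11$, $13$, $17$, $19$ or $23$. By Lemma~\ref{syl}, some period is divisible by $5$, $7$, $9$, $5$ or $11$ respectively. Together with $|T|\mid N$, this leaves $(4,13,154)$, $(4,13,140)$ and $(5,11,22)$. The first two violate $(C_{11})$ and $(C_5)$. For the last one $N=1320$, as in Table~\ref{spor}, because $T$ has no element of order $22$.

\smallskip
{\it The case $\ell=7$.} Here $168\mid N$. Some period is divisible by $7$, and none by $9$, $21$ or $49$. Moreover, $d$ is divisible by $24$ if $7\mid m$, by $56$ if $3\mid m$, and by $42$ otherwise. With the conditions noted above, Table~\ref{num} leaves $(7,8,14)$ and $(4,14,m)$ with $m=82,80,78,77,76,70$.

The signatures $(7,8,14)$ and $(4,14,78)$ are in Table~\ref{spor} for both values of $c$. For $m=82,80,77,76,70$, the condition $(C_p)$ with $p=41,5,11,19,5$ puts $z$ in a subgroup of index two, which still involves $T$. So $16\mid N$, and $d/2$ obeys the same divisibility condition as $d$. This excludes $m=76$, and it excludes $c=2$ in the other four cases. What remains is in Table~\ref{spor}.

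\smallskip
{\it The case $\ell=5$.} Some period is divisible by $5$, and none by $9$, $15$ or $25$. Moreover, $d$ is divisible by $12$ if $5\mid m$, by $20$ if $3\mid m$, and by $30$ otherwise. With the conditions noted above, Table~\ref{num} leaves
\begin{enumerate}
\item[(i)] $(4,20,24)$, $(6,8,20)$, $(6,10,10)$, $(6,10,14)$;
\item[(ii)] $(4,14,70)$, $(4,14,80)$, $(4,20,20)$, $(8,8,10)$;
\item[(iii)] $(4,20,26)$, $(4,20,28)$, $(5,14,14)$;
\item[(iv)] $(4,16,40)$, $(5,8,80)$, $(5,8,96)$, $(5,10,20)$, $(5,10,24)$, $(6,10,12)$.
\end{enumerate}
Two involutions do not generate $\A_5$. So if two periods are prime to $15$, then $\bar G=\Sy_5$, and $24\mid d_i$ for the third period. This excludes (iii). Together with the conditions on $d$, it forces $c=4$ in (ii) and (iv). Thus (i) and (ii) are covered by Table~\ref{spor}, and we must exclude (iv).

In (iv), $R$ is a $2$-group and $d$ equals the index of the image of $\gen z$ in $\bar G$. So $R\leqslant\gen z$. The last term $E$ of the derived series of $G$ centralises $R$. It is therefore $\A_5$ or $\mathrm{SL}_2(5)$, and $G/E$ is a $2$-group. The $2$-elements of $E$ have order at most $4$, and $R^2E$ has index two in $RE$ when $|R|\geqslant4$.

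For $(5,8,96)$ and $(5,10,24)$, the group $G/E$ is generated by $y$. So $N\leqslant960$ and $N\leqslant240$ respectively, whereas $N=1920$ and $N=480$.

For $(5,8,80)$ we have $G=RE$ and $|R|=16$. Every element outside $R^2E$ has order divisible by $16$. So $x,y\in R^2E$, a contradiction.

For $(5,10,20)$, and for $(6,10,12)$ with $\bar G=\A_5$, we have $G=RE$ and $|R|=4$. The $2$-parts of $x$ and $y$ lie in $R$ and have order at most $2$. Again $x,y\in R^2E$.

For $(6,10,12)$ with $\bar G=\Sy_5$ we have $|R|=2$. The images of $y$ and $z$ have orders $5$ and $6$. So the image of $x$ is odd of order $6$, and is conjugate to that of $z$. Then $x^2$ is conjugate to $z^2$, although their orders are $3$ and $6$.

For $(4,16,40)$ we have $\bar G=\Sy_5$ and $|R|=8$. The elements of $RE$ outside $R^2E$ are those of order divisible by $8$. Hence $x^2y^2\notin R^2E$. But $x^2y^2=(z\cdot xzx^{-1})^{-1}$ with $z\in RE$, and this element lies in $R^2E$.

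\subsection{Existence}\label{exist}
We enlarge a tuple $(h_1,\dots,h_s)$ of a seed $J$ by three operations. In the first two, $q$ is an odd prime power that is prime to $|J|$, and $\Z_q=\gen\xi$.

\begin{itemize}
\item[$(\alpha)$] Let $\chi:J\to\{\pm1\}$ be onto, with $\chi(h_i)=1$, and choose $j$ with $\chi(h_j)=-1$. In $\Z_q\rtimes_\chi J$ replace $h_i$ by $\xi h_i$ and $h_j$ by its conjugate $\xi^{\pm1}h_j$, with the sign that keeps the product trivial. This multiplies the $i$-th period by $q$.
\item[$(\beta)$] In $\Z_q\times J$ replace $h_i,h_j$ by $\xi h_i,\xi^{-1}h_j$. This multiplies two periods by $q$.
\item[$(\gamma)$] Suppose that $9\nmid|J|$ and that $J$ maps onto $\D_3$ or $\Z_3$. Lift the image of the tuple to a tuple of $\D_9$ or $\Z_9$, and pair the two tuples in the fibre product. This group has order $3|J|$, and the new periods are the least common multiples.
\end{itemize}
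In each case the new tuple generates the new group, because it generates a subgroup that maps onto $J$ and has order divisible by $q$ or $9$.

For an entry of Table~\ref{spor}, each odd prime that does not divide the order of the seed is supplied by $(\alpha)$ if it divides one period, and by $(\beta)$ if it divides two. If $9\mid N$ and the $3$-part of the order of the seed is $3$, we use $(\gamma)$. We then take a lift that triples the periods divisible by $3$ and fixes the others, except that for $(6,9,9)$ we take the lift $(3,1,5)$ in $\Z_9$. It remains to give the tuples of the seeds. We write $J^+=J\times\Z_2$.

\smallskip
{\it Abelian groups and $2$-groups.} The required triples of $\Z_n$, $\Z_4^+$ and $\Z_8^+$ are immediate. The usual generators of $\D_n$, $\SD_{2n}$ and $\Q_{2n}$ give the types $(2,2,n)$, $(2,4,n)$ and $(4,4,n)$. By \S\ref{standard}, $K_{k,-1}$ has type $(4,4,k)$ and $K_{16,3}$ has type $(4,8,16)$. The groups $M_k=M(k,0,0)$ and $M(k,1,0)$ have type $(2,4,k)$; they are the groups of Accola--Maclachlan \cite{Ac,Ml} and Kulkarni \cite{K1}. Let $E_{64}$ be the extension of the abelian group $\gen{z,z':z^{16}=[z,z']=1,\ z'^2=z^6}$ by an involution $\sigma$ that interchanges $z$ and $z'$. As $(z\sigma)^4=z^8$, it has type $(2,8,16)$.

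\smallskip
{\it Other small groups.} The usual generators of the non-trivial semidirect products $\Z_4^2\rtimes\Z_3$, $\Z_2^3\rtimes\Z_7$ and $\Z_7\rtimes\Z_9$ give the types $(4,3,3)$, $(2,7,7)$ and $(7,9,9)$. The groups $\A_4$, $\Sy_4$, $\A_5$, $\Sy_5$ and $\mathrm{GL}_2(3)$ have the classical types $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, $(2,4,5)$ and $(2,3,8)$.

\smallskip
{\it Linear groups.} We prescribe traces, as in \cite{Mb}. Let $L_p=\mathrm{SL}_2(p)$, and let $\lambda^2$ be a non-square of $\F_p$. Let $\hat L_p\leqslant\mathrm{SL}_2(p^2)$ consist of the matrices with all entries in $\F_p$ or all entries in $\lambda\F_p$. It contains $L_p$ with index two. For distinct $t_1,t_2$, both in $\F_p$ or both in $\lambda\F_p$, put
$$P_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad P_2=\begin{pmatrix}t_1&(t_1-t_2)^{-1}\\t_2-t_1&0\end{pmatrix}.$$
Then $P_2$ and $P_1P_2$ have traces $t_1$ and $t_2$. The two matrices generate $L_p$ or $\hat L_p$ respectively, because $P_2^{-1}P_1P_2$ is lower unitriangular. A non-central element of trace $2$, $-2$, $-1$, $0$, $1$, $\pm\sqrt2$ has order $p$, $2p$, $3$, $4$, $6$, $8$ respectively. For $p=7$ the trace $\sqrt{-1}$ gives order $16$. We obtain the types
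\begin{gather*}
L_3:\ (3,3,4),(3,4,6),(3,3,6);\qquad L_5:\ (5,5,4),(5,5,6),(5,3,6);\\
L_7:\ (7,8,4),(7,8,7),(7,8,14);\qquad L_{11}:\ (11,5,22);\\
\hat L_3:\ (3,4,8),(3,8,8);\qquad\hat L_5:\ (5,8,8);\qquad\hat L_7:\ (7,4,16).
\end{gather*}
Changing the signs of two entries gives $(6,6,6)$ in $L_3$, $(10,10,6)$ in $L_5$ and $(10,8,8)$ in $\hat L_5$. Factoring out the centre gives $(3,4,4)$ in $\Sy_4$, and $(7,4,2)$ and $(7,4,7)$ in $\PSL_2(7)$. Pairing the triple $(3,4,8)$ of $\hat L_3$ with the elements $0,1,-1$ of $\Z_4$ gives a triple of the same type in the fibre product $E_{96}=\hat L_3\times_{\Z_2}\Z_4$. It generates, since $\hat L_3$ has no quotient $\Z_4$.

Let $L_p\circ\Z_4=\gen{L_p,\iota}$, with $\iota$ central and $\iota^2=-1$, and let $(x,y,z)$ have type $(4,p,p)$ in $L_p$. Then $(x,\iota y,-\iota z)$ has type $(4,4p,4p)$. For $p=3$, the tuples $(-1,\iota x,y,\iota z)$ and $(\iota x,y,z,-\iota)$ have types $(2,2,3,12)$ and $(2,3,3,4)$.

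\smallskip
{\it The non-abelian seeds $J^+$.} Take one of the above triples of $J$, and insert a trivial entry if four periods are needed. Multiply two entries, at least one of them of odd order, by the new central involution. The result generates $J^+$. The chosen odd periods are doubled and the other periods do not change. This gives every required type.

\smallskip
{\it The characters for $(\alpha)$.} For a cyclic seed, the entry concerned is a square. For $\PSL_2(7)^+$ and $\A_5^+$, we place the central involution in the first two entries and let $\chi$ be the projection. Every other seed that needs $(\alpha)$ has a quotient $\Z_2^2$, so each of its elements lies in a subgroup of index two.

\smallskip
{\it The remaining non-triangular signatures.} Two reflections and two rotations give the type $(2,2,e,e')$ in $\D_n$ whenever $\mathrm{lcm}(e,e')=n$. Pair the tuples $(2,2,4,8)$ of $\D_8$ and $(2,2,4,10)$ of $\D_{20}$ with $(\rho,\rho,\rho',\rho')$, where $\rho,\rho'$ are distinct reflections of $\D_3$. In each of the first two tuples some entry is a square, so by Goursat's lemma the pairs generate the direct products.

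Tuples $(x,x,y,y^{-1})$ give $(2,2,4,4)$ in $\Sy_4$ and $(2,2,5,5)$ in $\A_5$. Replacing an entry $h$ of order $3$ by $h^{-1},h^{-1}$ gives $(2,3,3,m)$ in $\A_4$, $\Sy_4$ and $\A_5$. Replacing the entry $h$ of order $6$ by $-h,-1$ in a triple of type $(p,3,6)$ gives $(2,3,3,p)$ in $L_3$ and $L_5$. If $\rho,\rho'$ are generating reflections of $\D_6$ or $\D_{12}$ and $\zeta$ is the central involution, then $(\rho,\rho,\rho',\rho'\zeta,\zeta)$ has type $(2,2,2,2,2)$. Finally, $\A_4$ and $\A_4^+$ are each generated by two elements whose commutator is an involution, which gives $(1;2)$.

The groups constructed for \eqref{five} have no normal subgroup of order $3$. So all these actions are sporadic, and the proof is complete. \qed

\section{Proof of Theorems \ref{t4} and \ref{t5}}\label{last}

\subsection*{Proof of Theorem \ref{t4}}
Part (1) follows from Theorem~\ref{t2}, since the six listed genera are the members of $\mathcal E_2$ congruent to $2$ modulo $3$. Standard actions of order $3g+3$ are triangular, so part (3) is read from the upper part of Table~\ref{spor}.

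For part (4) we count the roots of $(1+r)(1+r^2)$. Modulo a power of an odd prime $p$ there are three if $p\equiv1\bmod4$, and one otherwise. There is one root modulo $2$, and there are two modulo each higher power of $2$. The formula now follows from Theorem~\ref{t2}.

We turn to part (2). All members of $\mathcal E_2$ are congruent to $3$ modulo $4$. So for $g\not\equiv2\bmod3$, Theorem~\ref{t2} gives $\nu(g)=1$ if $g\not\equiv3\bmod4$, and $\nu(g)\geqslant2$ otherwise. Also $\nu(47)=\infty$.

For $g=191$ we may use either of the seeds $K_{16,-1}$ and $K_{16,7}$. For $g=383$ and $g=671$ we may use either $M(k,0,0)$ or $M(k,1,0)$, with $k=32$ and $k=8$ respectively. The triple of the seed is recovered in $G/O(G)$, and the signatures are maximal. So $\nu(g)\geqslant2$ in these three genera.

For $g=167$ and $g=815$, the only signature is $(4,18,28)$ and $(4,18,34)$ respectively, and $G$ is solvable by \S\ref{nonsolv}. Put $p=7$ or $p=17$ accordingly. The kernels $O(G)$, $O_{3'}(G)$ and $O_{p'}(G)$ intersect trivially, so $G$ embeds in $H\times G_3\times G_p$. By the proof of Lemma~\ref{local}, $G_3=\D_9$ and $G_p=\D_p$, with triples of types $(2,9,2)$ and $(2,2,p)$. These triples are unique up to automorphisms. It suffices to prove the same for the triple of $H$.

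Let $g=167$. In (II) we would have $H=\Sy_4$ with an entry of order $6$, which is impossible. So $|H|=8$ and the type is $(4,2,4)$. The involution $y$ cannot invert $x$, since $xy$ has order $4$. Hence $H=\gen x\times\gen y$, and the triple is unique.

Let $g=815$. A group of order $16$ has no triple of type $(4,2,2)$. So (II) holds, with type $(4,6,2)$, $H/U=\D_3$ and $|U|=8$. If $U=\Q_8$, then $H/Z(U)$ has order $24$ and type $(2,3,2)$, which is impossible. Thus $U=\Z_2^3$, and $\gen{y^3}$ is the centre of the normal subgroup $U\gen{y^2}$. The quotient $H/\gen{y^3}$ has order $24$, so it is the whole triangle group $\Sy_4$ of type $(4,3,2)$. The character given by $(C_{17})$ takes the values $-1,-1,1$ on $x,y,z$, so it is non-trivial on $y^3$. Hence $H$ embeds in $\Sy_4\times\Z_2$ with a prescribed triple in each factor, and the triple is unique. \qed

\subsection*{Proof of Theorem \ref{t5}}
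The triples of type $(3,3g,3g)$ have the form $(z^{\pm g},z^{-1\mp g},z)$. If $3\nmid g$, only one sign is possible. If $3\mid g$, the two signs are interchanged by exchanging the last two entries. So this type always gives exactly one hypermap.

By \S\ref{standard}, the other standard triples with $N=3g$ require $g\equiv\pm2\bmod6$. For such $g\geqslant4$ the group $\Z_3\times\D_{g/2}$ provides one, of type $(6,6,3g/2)$. Every $g\in\mathcal E_1$ with $g\not\equiv\pm2\bmod6$ has a triangular entry in Table~\ref{spor}. This proves the first statement.

Let $N=3g+3$. When $\nu(g)=1$, the arguments above show that the triple is unique. When $\nu(g)$ is finite and at least $2$, all actions are triangular, so there are at least two hypermaps. When $\nu(g)=\infty$, two different triangular signatures occur: two from Table~\ref{spor} if $g=3$ or $47$, and two standard ones otherwise. \qed

\end{document}
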